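\documentclass[onecolumn,secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{{\rm d}}
\newcommand{\rd}{r_{\rm d}}
\newcommand{\rr}{r_{\rm r}}

\begin{document}

\title{Global stability analysis for cosmological models in $f(T,B)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global dynamics of flat, expanding cosmologies in $f(T,B)$ gravity with dust and radiation, without any ansatz for the Hubble parameter. For an arbitrary Lagrangian with $f_{BB}\neq0$ we construct an explicit energy function, which never increases when $f_{BB}>0$. We use it to prove that every solution confined to a compact region of phase space converges to a de Sitter point, and to decide the nonlinear stability of every isolated de Sitter point, hyperbolic or not. For the Taylor, power law and mixed power law models we find necessary and sufficient conditions for de Sitter space to attract all solutions. For $f=f_0B^kT^m$ they are $0<k<1$, $k+2m<1$ and $f_0<0$, which selects one of the four known regions of linear stability. In that region we also prove that there is a solution joining stable radiation and matter eras to the attractor.
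\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model accounts for the accelerated expansion of the Universe \cite{Riess,Perlmutter} with a single constant. The value of that constant is unexplained \cite{Weinberg}, and early- and late-time determinations of $H_0$ disagree \cite{DiValentino}. Both facts motivate the search for theories beyond general relativity (GR) in which acceleration arises dynamically. Dynamical systems are a natural tool for this search \cite{DSreview}, since they can tell whether acceleration is the fate of all solutions or only of specially prepared ones.

Teleparallel gravity describes gravitation by torsion instead of curvature \cite{TGreview}. Its torsion scalar $T$ is related to the Levi-Civita Ricci scalar by $\mathring R=-T+B$, where $B$ is a total divergence. The Lagrangian $-T$ therefore reproduces GR. Allowing an arbitrary dependence on both scalars gives $f(T,B)$ gravity \cite{BBW}, which contains the $f(T)$ and $f(\mathring R)$ theories and is of fourth order when $f_{BB}\neq0$.

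Rave Franco, Escamilla-Rivera and Levi Said \cite{Source} studied the critical points of three such models: a quadratic Taylor expansion, a sum of power laws and a mixed power law. They closed their system by holding $\lambda=\ddot H/H^3$ constant, as was also done in Ref.~\cite{Kadam}. In Ref.~\cite{Complexity} they removed this restriction for the mixed model and found where its de Sitter point is linearly stable. Separable Lagrangians were treated through a scalar field in Refs.~\cite{Karpathopoulos,PL}, the latter including the points at infinity of a particular vacuum model. Recently Liu, Gao and Razzaq \cite{LGR} analysed both power law models with dust and unrestricted $\lambda$. For the sum of power laws they obtained non-hyperbolic de Sitter points, whose stability they examined numerically. The analytical stability results in these works concern neighbourhoods of critical points.

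Global results usually rest on a monotone function. Such functions are standard for scalar field cosmologies \cite{FJT,AHU}, and global analyses exist for particular $f(\mathring R)$ models \cite{ACU,ALM,CS}. In that theory one can use the energy of the Einstein-frame scalar field \cite{CS}, but a general $f(T,B)$ theory has no such frame. Holographic $c$-theorems provide related monotone quantities. The version for general higher-curvature actions in Ref.~\cite{LiuZhao} assumes an energy condition that involves the gravitational terms as well as matter.

In this work we construct an energy function for an arbitrary $f(T,B)$. It yields a convergence theorem and a nonlinear stability criterion for all Lagrangians with $f_{BB}\neq0$, and it allows us to classify the global de Sitter attractors of the three models of Ref.~\cite{Source}. To our knowledge these results are new. Section~\ref{sec:cosmo} recalls the field equations and section~\ref{sec:structure} derives the energy identity. The general stability theorems are proved in section~\ref{sec:method} and applied to the three models in section~\ref{sec:models}. Section~\ref{sec:disc} discusses their scope.

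\section{\texorpdfstring{$f(T,B)$}{f(T,B)} cosmology}
\label{sec:cosmo}

We use the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) tetrad ${\rm diag}(1,a,a,a)$ and the conventions of Ref.~\cite{Source}, in which
\begin{equation}\label{TB}
T=6H^2\,,\qquad B=6(3H^2+\dot H)\,.
\end{equation}
The full gravitational Lagrangian is denoted by $F=-T+f(T,B)$. The Friedmann equations are
\begin{align}
3H\dot F_B-\tfrac12BF_B-6H^2F_T+\tfrac12F&=\kappa^2\rho\,,\label{Fr1}\\
\ddot F_B-\tfrac12BF_B-2(3H^2+\dot H)F_T-2H\dot F_T+\tfrac12F&=-\kappa^2p\,.\label{Fr2}
\end{align}
We consider expanding universes, $H>0$. Equation~\eqref{Fr2} then follows by differentiating Eq.~\eqref{Fr1} and using $\dot\rho=-3H(\rho+p)$.

A prime denotes $\dd/\dd N$, where $N=\ln a$, and we set $r=2\kappa^2\rho$. Unless stated otherwise, matter consists of dust and radiation:
\begin{equation}\label{matter}
r=\rd+\rr\,,\qquad \rd'=-3\rd\,,\qquad \rr'=-4\rr\,,\qquad \rd,\rr\geq0\,.
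\end{equation}
The density parameter and the total equation of state are
\begin{equation}
\Omega=\frac rT\,,\qquad w_{\rm tot}=-1-\frac{2\dot H}{3H^2}=1-2y\,,\qquad\text{where}\quad y=\frac{B}{3T}\,.
\end{equation}

\section{\texorpdfstring{$f(T,B)$}{f(T,B)} dynamical system structure}
\label{sec:structure}

We take $T$ and $B$ themselves as variables. With
\begin{equation}
\Delta=B-3T\,,\qquad E(T,B)=BF_B+2TF_T-F\,,
\end{equation}
Eqs.~\eqref{TB} and \eqref{Fr1} become
\begin{equation}\label{system}
T'=2\Delta\,,\qquad T\,(F_B)'=E+r\,.
\end{equation}

The following assumptions hold throughout. The Lagrangian is of class $C^3$ on an open set $D\subset\{T>0\}$. For each $T>0$, the values of $B$ with $(T,B)\in D$ form an interval containing $3T$. Finally $F_{BB}\neq0$ on $D$, so that
\begin{equation}
\sigma={\rm sgn}\,F_{BB}
\end{equation}
is constant. Equations~\eqref{matter} and \eqref{system} then define a $C^1$ autonomous system for $(T,B,\rd,\rr)$ on the phase space $\mathcal P=D\times[0,\infty)^2$. In particular $\lambda$ is a function on $\mathcal P$, and prescribing it would add an equation to those of the theory.

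The critical points have $r=0$, $B=3T$ and $g(T)=0$, where
\begin{equation}\label{gdef}
g(T)=E(T,3T)\,.
\end{equation}
They are exactly the de Sitter solutions. We now define
\begin{align}
\Pi&=F_B(T,B)-F_B(T,3T)=\int_{3T}^BF_{BB}(T,s)\,\dd s\,,\\
K&=\Delta F_B(T,B)-F(T,B)+F(T,3T)=\int_{3T}^B(s-3T)F_{BB}(T,s)\,\dd s\,,
\end{align}
and a potential $V(H)$, fixed up to a constant by
\begin{equation}\label{Vdef}
\frac{\dd V}{\dd H}=-\frac{g(6H^2)}{H^2}\,.
\end{equation}
The integral expressions show that $\sigma K\geq0$ and $\sigma\Delta\Pi\geq0$, with equality only at $\Delta=0$.

\begin{theorem}\label{thm:energy}
Along every solution of Eq.~\eqref{system}, with any conserved matter source, the function
\begin{equation}\label{Ldef}
L=\frac{K+r}{H}+V(H)
\end{equation}
satisfies
\begin{equation}\label{identity}
HL'=-3\Delta\Pi+r'=-3\Delta\Pi-6\kappa^2(\rho+p)\,.
\end{equation}
Thus $L$ is non-increasing if $F_{BB}>0$ and $\rho+p\geq0$. In vacuum, $\sigma L$ is non-increasing for either sign of $F_{BB}$.
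\end{theorem}

\begin{proof}
Put $\Phi(T)=F(T,3T)$ and $\psi(T)=F_B(T,3T)$. Equation~\eqref{gdef} gives $2T\Phi_T=g+\Phi+3T\psi$. On differentiating $K$ the terms $F_BB'$ cancel, leaving
\[
K'=\Delta\left[(F_B)'-6F_B-2F_T+2\Phi_T\right].
\]
Since $H'/H=\Delta/T$, Eq.~\eqref{system} yields
\begin{align*}
H\Big(\frac KH\Big)'&=\frac\Delta T\Big[E+r-6TF_B-2TF_T+g+\Phi+3T\psi-\Delta F_B+F-\Phi\Big]\\
&=\frac\Delta T\left[g+r-3T\Pi\right].
\end{align*}
Adding $HV'=-g\Delta/T$ and $H(r/H)'=r'-r\Delta/T$ proves Eq.~\eqref{identity}.
\end{proof}

The same computation shows that the gravitational part $L_0=K/H+V$ obeys
\begin{equation}\label{identity0}
HL_0'=-3\Delta\Pi+\frac{r\Delta}{T}\,.
\end{equation}

The identity has a mechanical origin. Equation~\eqref{system} is the Euler--Lagrange equation for $H(N)$ of the action $\int e^{3N}(F-r)H^{-1}\dd N$, with $B=18H^2+6HH'$. The Hubble rate thus moves like a damped particle, with kinetic energy $K/H$ and potential $V+r/H$. In GR one has $K=0$, $V=6H$ and $r=T$, so that $L=12H$. Theorem~\ref{thm:energy} therefore extends the familiar fact that the null energy condition prevents $H$ from increasing.

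\section{Stability methodology}
\label{sec:method}

We first determine all possible bounded late-time behaviour. The argument is of Lyapunov--LaSalle type, with an additional step that removes any hypothesis on the zeros of $g$.

\begin{theorem}\label{thm:conv}
If $(T,B)$ remains in a compact subset of $D$ to the future, then the solution exists for all later $N$ and converges to a single de Sitter point.
\end{theorem}

\begin{proof}
The matter variables are bounded, so the solution exists for all $N\geq N_0$. The function $L$ is bounded and $r'/H$ is integrable. Since $\Delta\Pi$ has a fixed sign, Eq.~\eqref{identity} shows that it is integrable too. The segments joining $(T,3T)$ to $(T,B)$ stay in a compact subset of $D$, so $|\Pi|$ is bounded above and below by positive multiples of $|\Delta|$. Hence $\int^\infty\Delta^2\dd N<\infty$. As $\Delta'$ is bounded, $\Delta\to0$ and $\Pi\to0$.

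Next, $\Pi'=(E+r)/T-2\Delta\psi_T$, where $\psi_T=(F_{TB}+3F_{BB})|_{B=3T}$. Expanding $E$ about $B=3T$, with $E_B=BF_{BB}+2TF_{TB}$, gives
\begin{equation}\label{Pieq}
\Pi'=\frac{g(T)+r}{T}-3F_{BB}(T,3T)\,\Delta+O(\Delta^2)\,.
\end{equation}
Let $M(T)$ be a primitive of $\frac32F_{BB}(T,3T)$; it is strictly monotone. Integrating Eq.~\eqref{Pieq}, we obtain
\begin{equation}\label{Meq}
M(T(N_2))-M(T(N_1))=\int_{N_1}^{N_2}\frac{g(T)}{T}\,\dd N+o(1)
\end{equation}
as $N_1\to\infty$, uniformly in $N_2\geq N_1$.

Suppose that $\liminf T<\limsup T$. By continuity there is an interval $[T_1,T_2]$, with $T_1<T_2$ strictly between these limits, on which $g\geq0$ throughout or $g\leq0$ throughout. The solution crosses this interval in both directions at arbitrarily late times. Over these crossings the integral in Eq.~\eqref{Meq} has one sign, while the left side takes both of the nonzero values $\pm[M(T_2)-M(T_1)]$. This is a contradiction. Hence $T$ has a limit $T_*$, and Eq.~\eqref{Meq} with $N_2=N_1+1$ gives $g(T_*)=0$.
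\end{proof}

It follows that $\mathcal P$ contains no limit cycle and no compact chaotic attractor, whatever the Lagrangian. We turn to the stability of the critical points.

\begin{theorem}\label{thm:local}
Let $T_*$ be an isolated zero of $g$. The corresponding de Sitter point is asymptotically stable if
\begin{equation}\label{S}
\sigma\,(T-T_*)\,g(T)<0
\end{equation}
for all $T\neq T_*$ near $T_*$. Otherwise it is unstable, and there are solutions starting arbitrarily close to it that do not converge to it.
\end{theorem}

\begin{proof}
Normalise $V$ to vanish at the point. Let $\mathcal N\subset D$ be a small closed disc centred at $(T_*,3T_*)$ which contains no other de Sitter point.

If Eq.~\eqref{S} holds, $\sigma V$ has a strict local minimum, so $\sigma L_0>0$ on $\mathcal N$ away from the centre. While a solution remains in $\mathcal N$ we have $\sigma L'\leq|r'|/H_{\min}$, with $H_{\min}$ the minimum of $H$ on $\mathcal N$. Therefore
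\[
\sigma L_0(N)\leq\sigma L_0(N_0)+3r(N_0)/H_{\min}\,.
\]
For data close to the critical point, the right side is smaller than the minimum of $\sigma L_0$ on $\partial\mathcal N$. The solution then stays in $\mathcal N$ and converges by Theorem~\ref{thm:conv}. Since $\mathcal N$ can be arbitrarily small, the point is asymptotically stable.

If Eq.~\eqref{S} fails, then $\sigma V<0$ immediately to one side of the point, because $g$ has a fixed sign on each side. A vacuum solution starting there with $\Delta=0$ has $\sigma L\leq\sigma L(N_0)<0$ at all later times, so it cannot converge to the point. By Theorem~\ref{thm:conv} it leaves $\mathcal N$.
\end{proof}

Linearising Eq.~\eqref{Pieq} and $T'=2\Delta$ gives the eigenvalues
\begin{equation}\label{eigen}
-3\,,\qquad-4\,,\qquad-\frac32\pm\sqrt{\frac94+\frac{2g_T}{TF_{BB}}}\,.
\end{equation}
At a simple zero of $g$, Eq.~\eqref{S} thus reduces to $g_T/F_{BB}<0$. This is the counterpart of the known linear criteria for $f(\mathring R)$ \cite{Faraoni} and $f(\mathring R,\mathcal G)$ \cite{SaltasKunz} gravity, where $\mathcal G$ is the Gauss--Bonnet invariant.

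\begin{corollary}\label{cor:global}
Suppose that $F_{BB}>0$, that $V\to+\infty$ both as $H\to0$ and as $H\to\infty$, and that the sets $\{(T,B)\in D:T_1\leq T\leq T_2,\ K\leq c\}$ are compact for all $0<T_1<T_2$ and $c>0$. Then every solution exists for all later $N$ and converges to a de Sitter point.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:energy} gives $K/H+V\leq L(N_0)$. This confines $H$ to a compact subset of $(0,\infty)$ and then bounds $K$, so Theorem~\ref{thm:conv} applies.
\end{proof}

We call a de Sitter point a \emph{global attractor} if every solution starting in $\mathcal P$ remains in $\mathcal P$ for all later $N$ and converges to that point. Such a point must be the only critical point. Theorem~\ref{thm:local} then gives a necessary condition:
\begin{equation}\label{G}
\sigma\,(T-T_*)\,g(T)<0\qquad\text{for all }T>0,\ T\neq T_*\,.
\end{equation}
The models below show that this condition is not sufficient.

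\section{Dynamical analyses for \texorpdfstring{$f(T,B)$}{f(T,B)} models}
\label{sec:models}

We now treat the three models of Ref.~\cite{Source}, which were compared with observations in Ref.~\cite{Viable}.

\subsection{Global stability for the General Taylor Expansion model}

The quadratic Lagrangian \cite{Farrugia} is
\begin{equation}
f=A_0+A_1T+A_2T^2+A_3B^2+A_4TB\,,\qquad D=\{T>0,\ B\in\mathbb R\}\,.
\end{equation}
We take $A_3\neq0$, and $A_1\leq1$ so that the sign of the GR term is not reversed. With $\alpha=1-A_1\geq0$ and $\gamma=3A_2+9A_3+6A_4$, we find
\begin{equation}
g=-A_0-\alpha T+\gamma T^2\,,\qquad K=A_3\Delta^2\,,\qquad V=-\frac{A_0}{H}+6\alpha H-12\gamma H^3\,.
\end{equation}

\begin{theorem}\label{thm:taylor}
This model has a global de Sitter attractor if and only if $A_3>0$, $A_0<0$, $\gamma\leq0$ and $(\alpha,\gamma)\neq(0,0)$.
\end{theorem}

\begin{proof}
Under these conditions $g$ decreases strictly from $-A_0>0$ to $-\infty$, and Corollary~\ref{cor:global} applies.

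Conversely, let $A_3>0$ and assume Eq.~\eqref{G}. Negativity of $g$ at large $T$ requires $\gamma\leq0$. Positivity at small $T$ then requires $A_0<0$, and the existence of a zero requires $(\alpha,\gamma)\neq(0,0)$.

It remains to exclude $A_3<0$. Equation~\eqref{system} reads $2A_3(T\Delta'+3T\Delta-\Delta^2/2)=g+r$. In terms of $u=T^{3/4}$, a type of variable long used in quadratic gravity \cite{Ruzmaikin}, this is
\[
u''+3u'=\frac{3(g+r)}{4A_3T^{5/4}}\,.
\]
Fix $T(N_0)$ and take $u'(N_0)=-4u(N_0)$. Choose $r(N_0)$ so large that $g+r>0$ for $0<T\leq T(N_0)$ and $N_0\leq N\leq N_0+1$. Then $e^{3N}u'$ decreases. If the solution stayed in $\mathcal P$ until $N_0+1$, we would have $u(N_0+1)\leq u(N_0)[1-\frac43(1-e^{-3})]<0$, which is impossible.
\end{proof}

Reference~\cite{Source} sets $A_0=0$. For $\alpha>0$ there is then a de Sitter point only when $\gamma>0$, at $T_*=\alpha/\gamma$. It is asymptotically stable exactly when $A_3<0$, and it is never a global attractor.

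\subsection{Global stability for the Power Law model}

The two remaining models \cite{Noether} belong to the family
\begin{equation}\label{family}
F=-T+t_0T^m+b\,T^qy^k\,,\qquad b\neq0\,,\quad k\neq0,1\,,
\end{equation}
on $D=\{T>0,\ B>0\}$, the domain on which real powers are defined. The power law model $f=b_0B^k+t_0T^m$ has $q=k$ and $b=3^kb_0$. We keep $q$ free for use in the next subsection. Define
\begin{equation}
\mu=k(k-1)b\,,\qquad\beta=(2q-k-1)b\,,\qquad\tau=(2m-1)t_0\,.
\end{equation}
Then $F_B=\frac{kb}{3}T^{q-1}y^{k-1}$, $\sigma={\rm sgn}\,\mu$, and
\begin{gather}
g=-T+\tau T^m+\beta T^q\,,\qquad E=g+\beta T^q(y^k-1)\,,\\
\Pi=\frac{\mu}{3}\,T^{q-1}\frac{y^{k-1}-1}{k-1}\,,\qquad K=\mu T^qJ(y)\,,\qquad J(y)=\int_1^y(\eta-1)\eta^{k-2}\dd\eta\,.
\end{gather}
For $0<k<1$, $J\to\infty$ both as $y\to0$ and as $y\to\infty$. Equation~\eqref{system} becomes
\begin{equation}\label{ysystem}
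T'=6T(y-1)\,,\qquad y^{k-2}y'=\frac{3(g+r)}{\mu T^q}+3\Psi(y)\,,
\end{equation}
where
\begin{align}
\Psi(y)&=\frac{(2q-k-1)(y^k-1)+2k(1-q)(y^k-y^{k-1})}{k(k-1)}\nonumber\\
&=\int_y^1\eta^{k-2}\left[\eta+2(1-q)(1-\eta)\right]\dd\eta\,.\label{Psi}
\end{align}

We need one confinement result and two obstructions. The confinement result also covers potentials that are finite at $H=0$, to which Corollary~\ref{cor:global} does not apply.

\begin{lemma}\label{lem:confine}
Let $0<k<1$, $q<1$ and $\mu>0$. Suppose that, for some $c>0$, $g\geq cT^q$ at small $T$ and $g\leq-cT$ at large $T$. Then, along every solution, $(T,B)$ remains in a compact subset of $D$ to the future.
\end{lemma}

\begin{proof}
By Eq.~\eqref{Vdef}, $V$ is bounded below and tends to $+\infty$ with $H$. Theorem~\ref{thm:energy} therefore gives
\begin{equation}\label{apriori}
T\leq C\,,\qquad J(y)\leq C\,T^{1/2-q}\,,
\end{equation}
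for a constant $C$ depending on the solution. It suffices to bound $T$ away from zero.

Choose $T_1<T(N_0)$ such that $g\geq cT^q$ on $(0,T_1]$. By Eq.~\eqref{apriori} there is $y_1\in(0,1)$ such that $y\geq y_1$ whenever $T=T_1$. In the region $T\leq T_1$, $y\leq1$ we have $\Psi\geq0$, so
\[
(y^{k-1})'\leq-3(1-k)c/\mu\,.
\]
Consider any excursion of the solution below $T_1$. By this inequality, $y<1$ can hold only during its first $n_1=\mu y_1^{k-1}/[3(1-k)c]$ e-folds, since $y$ cannot cross $1$ downwards during the excursion. As $T'\geq-6T$ always, and $T'\geq0$ for $y\geq1$, we conclude that $T\geq T_1e^{-6n_1}$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $k<0$ or $k>1$, and put $h(T)=\tau T^m-T$. Suppose that $kb\,[h(T_0)+r_0]<0$ for some $T_0>0$ and $r_0\geq0$. Then an open set of solutions leaves $\mathcal P$ at finite $N$, with $H$ finite and nonzero. Along them $B\to\infty$ if $k<0$, and $B\to0$ if $k>1$.
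\end{lemma}

\begin{proof}
Let $\chi=T^{q-1}y^{k-1}>0$. Equation~\eqref{system} gives
\[
\chi'=\frac{3}{kbT}\left[h(T)+r+\beta T^qy^k\right],\qquad y=(T^{1-q}\chi)^{1/(k-1)}\,.
\]
Since $k/(k-1)>0$, the term in $y^k$ vanishes as $\chi\to0$. There are therefore a neighbourhood $\mathcal U$ of $(T_0,r_0)$ and constants $c,C>0$ such that, in $\mathcal U$ and for small $\chi$,
\[
\chi'\leq-c\,,\qquad|T'|+|r'|\leq C\left(1+\chi^{1/(k-1)}\right).
\]
For a solution starting at $\chi=\chi_0$, the variation of $(T,r)$ inside $\mathcal U$ is at most $(C/c)\int_0^{\chi_0}(1+\chi^{1/(k-1)})\dd\chi$. This tends to zero with $\chi_0$, because $1/(k-1)>-1$. Solutions starting near $(T_0,r_0)$ with small $\chi_0$ thus remain in $\mathcal U$ and reach $\chi=0$ within $\chi_0/c$ e-folds.
\end{proof}

For $k<0$ the endpoint is a curvature singularity, of the kind identified in $f(\mathring R)$ dark energy models by Frolov \cite{Frolov}.

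\begin{lemma}\label{lem:trap}
Let $\mu<0$ and $s=\min(q,1)>1/2$. Suppose that, for some $c>0$, $g\geq-cT^s$ for $T\leq1$. Then an open set of solutions has $w_{\rm tot}>0$ throughout its future evolution.
\end{lemma}

\begin{proof}
Choose $0<y_1<1-1/(2s)$ and $\ell>c+|\mu\Psi(y_1)|$. Consider the set
\[
T<1\,,\qquad y<y_1\,,\qquad\rd>\ell\,T^s\,.
\]
In it $T$ decreases, and $[\ln(\rd/T^s)]'=-3+6s(1-y)>0$. Moreover $(g+r)/T^q\geq(\ell-c)T^{s-q}\geq\ell-c$, so Eq.~\eqref{ysystem} gives $y'<0$ on the face $y=y_1$. The set is therefore forward invariant, and $y_1<1/2$ gives $w_{\rm tot}>0$.
\end{proof}

For the power law model, $\beta=(k-1)3^kb_0$, $\mu=k\beta$ and $\tau=(2m-1)t_0$.

\begin{theorem}\label{thm:power}
The model $f=b_0B^k+t_0T^m$, with $b_0\neq0$ and $k\neq0,1$, has a global de Sitter attractor if and only if it falls in one of two cases.
\begin{enumerate}
\item[(i)] $0<k<1$, $b_0<0$, and one of the following holds:
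\begin{itemize}
\item $\tau=0$;
\item $\tau>0$ and $m<1$, or $0<\tau<1$ and $m=1$;
\item $\tau<0$ and $m>k$, or $-\beta<\tau<0$ and $m=k$.
\end{itemize}
\item[(ii)] $0<k\leq1/2$, $b_0>0$, and either $\tau>0$ and $m>1$, or $\tau>1$ and $m=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Range of $k$.} Suppose that $k<0$ or $k>1$ and that a de Sitter point exists. Then $kb$ has the sign of $\beta$. If $\beta<0$, Lemma~\ref{lem:exit} applies with $r_0$ large. If $\beta>0$, it applies with $T_0=T_*$ and $r_0=0$, since $h(T_*)=-\beta T_*^k$. Hence $0<k<1$ is necessary.

\emph{The branch $b_0<0$.} Here $\beta,\mu>0$, and Eq.~\eqref{G} requires $g>0$ at small $T$ and $g<0$ at large $T$. For $\tau>0$ the second requirement gives the restrictions listed in (i), and for $\tau<0$ the first one does. Conversely, assume (i). If $\tau\geq0$, then $g/T$ decreases strictly from $+\infty$ to a negative limit. If $\tau<0$, then $g/T^k$ decreases strictly from a positive limit to $-\infty$. In both cases $g$ has exactly one zero and satisfies the hypotheses of Lemma~\ref{lem:confine}. Theorem~\ref{thm:conv} gives global attraction.

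\emph{The branch $b_0>0$.} Here $\beta,\mu<0$, and Eq.~\eqref{G} requires $g>0$ at large $T$. This gives the restrictions on $m$ and $\tau$ in (ii). Under them $g/T$ is strictly increasing and has exactly one zero. Since $g\geq-(1+|\beta|)T^k$ for $T\leq1$, Lemma~\ref{lem:trap} excludes $k>1/2$.

Let $k\leq1/2$ and put $U=-L_0=|K|/H-V$. Equation~\eqref{identity0} becomes
\begin{equation}\label{Ueq}
HU'=3(1-y)\left[r-|\mu|T^k\,\frac{y^{k-1}-1}{1-k}\right].
\end{equation}
The ratio $r/T^k$ is non-increasing, because $r'\leq-3r$ and $6k(1-y)<3$. We can therefore choose $y_1\in(0,1)$ such that $|\mu|(y_1^{k-1}-1)/(1-k)\geq r/T^k$ at all later times. Equation~\eqref{Ueq} gives $U'\leq0$ for $y\leq y_1$, and $U'\leq3r/H$ for every $y$. Hence $U'\leq3yr/(y_1H)$. On the other hand $(r/H)'\leq-3yr/H$, so
\[
U+\frac{r}{y_1H}\quad\text{is non-increasing.}
\]
As $T\to0$ we have $g\sim-|\beta|T^k$ with $k\leq1/2$, while at large $T$ the ratio $g/T$ is bounded below by a positive constant. Thus $-V\to+\infty$ at both ends of $(0,\infty)$. The bound on $U$ confines first $H$ and then $y$ to compact intervals, and Theorem~\ref{thm:conv} completes the proof.
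\end{proof}

For fixed couplings $g$ is analytic and not identically zero, so all de Sitter points of this model are isolated. The line of critical points in Ref.~\cite{LGR} collects different values of the couplings, which explains its zero eigenvalue. Theorem~\ref{thm:local} decides the nonlinear stability of each of these points within its own model.

\subsection{Global stability for the Mixed Power Law model}

The model $f=f_0B^kT^m$ is the member of the family \eqref{family} with $t_0=0$, $q=k+m$ and $b=3^kf_0$. Thus
\begin{equation}
g=-T+\beta T^{k+m}\,,\qquad\beta=(k+2m-1)3^kf_0\,.
\end{equation}
An isolated de Sitter point exists exactly when $\beta>0$ and $q\neq1$, and it lies at $T_*=\beta^{1/(1-q)}$.

\begin{theorem}\label{thm:mixed}
The model $f=f_0B^kT^m$, with $f_0\neq0$ and $k\neq0,1$, has a global de Sitter attractor if and only if
\begin{equation}\label{mixedrange}
0<k<1\,,\qquad k+2m<1\,,\qquad f_0<0\,.
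\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{mixedrange} implies $\mu>0$, $\beta>0$ and $q<(1+k)/2<1$. Lemma~\ref{lem:confine} and Theorem~\ref{thm:conv} then give global attraction.

Conversely, suppose there is a global attractor. Since $h+r=r-T$ takes both signs, Lemma~\ref{lem:exit} forces $0<k<1$. Equation~\eqref{G} requires $\beta>0$, $q\neq1$ and $\sigma={\rm sgn}(1-q)$. If $q>1$, then $\mu<0$ and $g\geq-T$, which Lemma~\ref{lem:trap} excludes. Hence $\mu>0$, that is $f_0<0$, and $\beta>0$ then gives $k+2m<1$.
\end{proof}

For this model the last two eigenvalues in Eq.~\eqref{eigen} are
\begin{equation}
-\frac32\pm\frac32\sqrt{1+\frac{8(k+m-1)(k+2m-1)}{k(k-1)}}\,,
\end{equation}
in agreement with Refs.~\cite{Complexity,LGR}. Linear stability holds when $k(k-1)(k+m-1)(k+2m-1)<0$. This inequality defines four regions, whose global behaviour is compared in Table~\ref{tab}.

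\begin{table}[h]
\begin{tabular}{lll}
\hline\hline
Range of $k$\qquad\qquad & Range of $m$ & Global behaviour\\
\hline
$0<k<1$ & $m<(1-k)/2$ & every solution converges to de Sitter space\\
$0<k<1$ & $m>1-k$ & an open set of solutions never accelerates\\
$k<0$ & $(1-k)/2<m<1-k$\qquad\qquad & an open set of solutions ends in a curvature singularity\\
$k>1$ & $1-k<m<(1-k)/2$ & an open set of solutions reaches $B=0$\\
\hline\hline
\end{tabular}
\caption{The four regions of linear stability of the mixed power law model, with the sign of $f_0$ fixed by $\beta>0$.}
\label{tab}
\end{table}

\subsection{Stability of the radiation and matter eras}

A viable model must also contain the standard early history. The systems of Refs.~\cite{Complexity,LGR} for the mixed model have no radiation or matter critical point, since they are singular in the GR limit $f_B\to0$. We therefore construct these eras directly.

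Consider the mixed model in the range \eqref{mixedrange}, or case (i) of Theorem~\ref{thm:power} with $\tau=0$ or $m<1$. In all these cases $0<k<1$, $q<1$ and $\mu>0$. Put $\epsilon=1-q$ if $\tau=0$, and $\epsilon=\min(1-q,1-m)$ otherwise.

\begin{theorem}\label{thm:history}
For each of these models there are constants $r_1$ and $C$ with the following property. For every nonzero mixture of dust and radiation there is a solution, defined for all real $N$, which converges to the de Sitter point as $N\to\infty$ and satisfies
\begin{equation}\label{history}
|\Omega-1|+\left|w_{\rm tot}-\frac{\rr}{3r}\right|\leq Cr^{-\epsilon/2}\qquad\text{whenever }r\geq r_1\,.
\end{equation}
This early evolution is stable in the sense of Eq.~\eqref{gronwall} below.
\end{theorem}

\begin{proof}
All constants in the proof depend only on the model. We work at $r\geq r_1$ and enlarge $r_1$ when needed.

\emph{Reference curve.} For large $r$, the equation $g(\bar T)+r=0$ has a unique large root. Since $-g=T(1-\beta T^{q-1}-\tau T^{m-1})$, the function $\ln(\bar T/r)$ and its first three derivatives with respect to $\ln r$ are $O(r^{-\epsilon})$. The radiation fraction $n=\rr/r$ obeys $(\ln r)'=-3-n$ and $n'=-n(1-n)$. Hence $\bar y=1+(\ln\bar T)'/6$ satisfies
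\[
\bar y=\frac12-\frac n6+O(r^{-\epsilon})\,,\qquad\bar y'=\frac{n(1-n)}6+O(r^{-\epsilon})\,,\qquad\bar y''=O(1)\,.
\]
We may thus assume $0.3\leq\bar y\leq0.6$ and $|\bar y'|\leq0.05$. Define
\[
\omega^2=-\frac{18}{\mu}\,\bar T^{1-q}g_T(\bar T)=\frac{18}{\mu}\,r^{1-q}\left[1+O(r^{-\epsilon})\right].
\]
We may also assume $\omega\geq1$ and $(\ln\omega^2)'\leq-2(1-q)$.

\emph{Relative energy.} Put $\theta=\frac16\ln(T/\bar T)$ and $v=y-\bar y$, so that $\theta'=v$. For $|\theta|\leq1$, Eq.~\eqref{ysystem} reads
\[
y^{k-2}y'=-\omega^2\left[\theta+O(\theta^2)\right]+3\Psi(y)\,.
\]
Consider
\[
W=\int_{\bar y}^y(\eta-\bar y)\eta^{k-2}\dd\eta+\frac12\omega^2\theta^2\,.
\]
When $W$ is small it is comparable to $v^2+\omega^2\theta^2$. In its derivative the terms $\omega^2\theta v$ cancel:
\begin{align*}
W'&=v\,y^{k-2}y'-\bar y'\int_{\bar y}^y\eta^{k-2}\dd\eta+\omega^2\theta v+\tfrac12(\omega^2)'\theta^2\\
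&=Sv+\left[3\Psi_y(\bar y)+\frac{2-k}2\,\bar y^{k-3}\bar y'\right]v^2+\tfrac12(\omega^2)'\theta^2+O(W^{3/2})\,.
\end{align*}
Here $S=3\Psi(\bar y)-\bar y^{k-2}\bar y'$, and both $S$ and $S'$ are bounded. Equation~\eqref{Psi} gives $\Psi_y(\bar y)\leq-\bar y^{k-1}$, so the bracket is at most $-\bar y^{k-2}(3\bar y-|\bar y'|/\bar y)\leq-\bar y^{k-2}/2$. There are therefore constants $c,\delta>0$ such that
\[
W'\leq S\theta'-2cW\qquad\text{whenever }W\leq\delta\,.
\]

Let $X=W-S\theta$, so that $X'\leq-2cW-S'\theta$. From $|\theta|\leq\sqrt{2W}/\omega$ we get
\[
|S\theta|\leq\tfrac12W+C\omega^{-2}\,,\qquad|S'\theta|\leq\tfrac c2W+C\omega^{-2}\,.
\]
It follows that $X'\leq-cX+C\omega^{-2}$, with a larger $C$. Since $\omega^{-2}$ is increasing, integration gives
\begin{equation}\label{gronwall}
W(N)\leq3W(N_0)\,e^{-c(N-N_0)}+C\omega(N)^{-2}
\end{equation}
as long as $W\leq\delta$. Take $r_1$ so large that the last term is less than $\delta/2$. By continuity, every solution with $W(N_0)\leq\delta/6$ then exists and obeys Eq.~\eqref{gronwall} until the time $N_1$ at which $r=r_1$.

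\emph{Existence.} For large integers $j$, take the solution with $W(-j)=0$. It satisfies $W\leq C\omega^{-2}$ on $[-j,N_1]$. On each compact interval these solutions lie in a compact subset of $\mathcal P$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges to a solution on $(-\infty,N_1]$ with the same bound. Thus $|\theta|\leq C\omega^{-2}$ and $|v|\leq C\omega^{-1}$, which gives Eq.~\eqref{history}. Theorem~\ref{thm:power} or \ref{thm:mixed} continues this solution to the de Sitter point.
\end{proof}

If dust and radiation have equal densities at some $r\gg r_1$, this solution passes through a radiation era with $w_{\rm tot}\simeq1/3$ and a matter era with $w_{\rm tot}\simeq0$, and ends with $w_{\rm tot}\to-1$.

\section{Discussion}
\label{sec:disc}

The energy function \eqref{Ldef} turns the stability analysis of $f(T,B)$ cosmology into the study of a damped particle in one dimension. For any Lagrangian with $f_{BB}\neq0$, a solution either converges to de Sitter space or leaves every compact part of phase space. The nonlinear stability of an isolated de Sitter point depends only on the signs of $F_{BB}$ and of the function $g(T)$ nearby.

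For the three models of Ref.~\cite{Source}, Theorems~\ref{thm:taylor}--\ref{thm:mixed} give the exact conditions under which the final de Sitter state is reached from all initial data. The Taylor model needs an explicit cosmological constant for this, whereas the two power law models do not. In the mixed model only one of the four linearly stable regions has this property, and there the standard radiation and matter eras exist and are stable. At its attractor $F_T=(1-k-m)/(k+2m-1)<0$, which is also the sign required for the stability of tensor perturbations \cite{Perturb}.

The general results are not specific to torsion. Equation~\eqref{system} follows from the reduced action alone, so Theorems~\ref{thm:energy}--\ref{thm:local} hold for any theory whose flat FLRW Lagrangian is a function of $H$ and $\dot H$ satisfying the assumptions of section~\ref{sec:structure}. On this background $\mathring R=B-T$ and $\mathcal G=T_G=\frac23T(B-2T)$, where $T_G$ is the teleparallel Gauss--Bonnet invariant \cite{Kofinas}. This covers $f(\mathring R,\mathcal G)$ gravity, and also $f(T,T_G)$ gravity, whose study was proposed in Ref.~\cite{Source}.

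Our analysis concerns flat, homogeneous, isotropic and expanding solutions. It does not address inhomogeneous scalar perturbations, strong coupling or the quality of fits to data. For the power law models it refers to the phase space $B>0$. When $k>1$ is an integer the Lagrangian extends to $B\leq0$, and Lemma~\ref{lem:exit} makes no claim about solutions after they reach that region. Spatial curvature and shear add terms to Eq.~\eqref{identity}, and it remains open whether $L$ can be modified to control them.

\begin{thebibliography}{99}

\bibitem{Riess} A.~G.~Riess et al., Astron. J. \textbf{116}, 1009 (1998).
\bibitem{Perlmutter} S.~Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{Weinberg} S.~Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).
\bibitem{DiValentino} E.~Di Valentino et al., arXiv:2103.01183.
\bibitem{DSreview} S.~Bahamonde, C.~G.~B\"ohmer, S.~Carloni, E.~J.~Copeland, W.~Fang and N.~Tamanini, Phys. Rept. \textbf{775--777}, 1 (2018), arXiv:1712.03107.
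\bibitem{TGreview} S.~Bahamonde et al., arXiv:2106.13793.
\bibitem{BBW} S.~Bahamonde, C.~G.~B\"ohmer and M.~Wright, Phys. Rev. D \textbf{92}, 104042 (2015).
\bibitem{Source} G.~A.~Rave Franco, C.~Escamilla-Rivera and J.~Levi Said, Eur. Phys. J. C \textbf{80}, 677 (2020), arXiv:2005.14191.
\bibitem{Kadam} S.~A.~Kadam, N.~P.~Thakkar and B.~Mishra, arXiv:2306.06677.
\bibitem{Complexity} G.~A.~Rave-Franco, C.~Escamilla-Rivera and J.~Levi Said, Phys. Rev. D \textbf{103}, 084017 (2021), arXiv:2101.06347.
\bibitem{Karpathopoulos} L.~Karpathopoulos, S.~Basilakos, G.~Leon, A.~Paliathanasis and M.~Tsamparlis, Gen. Rel. Grav. \textbf{50}, 79 (2018), arXiv:1709.02197.
\bibitem{PL} A.~Paliathanasis and G.~Leon, arXiv:2106.01137.
\bibitem{LGR} J.~Liu, F.~Gao and A.~Razzaq, arXiv:2602.12728.
\bibitem{FJT} V.~Faraoni, M.~N.~Jensen and S.~A.~Theuerkauf, arXiv:gr-qc/0605050.
\bibitem{AHU} A.~Alho, J.~Hell and C.~Uggla, arXiv:1503.06994.
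\bibitem{ACU} A.~Alho, S.~Carloni and C.~Uggla, arXiv:1607.05715.
\bibitem{ALM} A.~Alho, M.~Lima and F.~C.~Mena, arXiv:2603.09667.
\bibitem{CS} G.~Chattopadhyay and S.~Sengupta, arXiv:2601.01395.
\bibitem{LiuZhao} J.~T.~Liu and Z.~Zhao, arXiv:1108.5179.
\bibitem{Faraoni} V.~Faraoni, arXiv:gr-qc/0509008.
\bibitem{SaltasKunz} I.~D.~Saltas and M.~Kunz, arXiv:1012.3171.
\bibitem{Viable} C.~Escamilla-Rivera and J.~Levi Said, arXiv:1909.10328.
\bibitem{Farrugia} G.~Farrugia, J.~Levi Said, V.~Gakis and E.~N.~Saridakis, Phys. Rev. D \textbf{97}, 124064 (2018), arXiv:1804.07365.
\bibitem{Ruzmaikin} T.~V.~Ruzmaikina and A.~A.~Ruzmaikin, Sov. Phys. JETP \textbf{30}, 372 (1970).
\bibitem{Noether} S.~Bahamonde and S.~Capozziello, Eur. Phys. J. C \textbf{77}, 107 (2017), arXiv:1612.01299.
\bibitem{Frolov} A.~V.~Frolov, Phys. Rev. Lett. \textbf{101}, 061103 (2008).
\bibitem{Perturb} S.~Bahamonde et al., Eur. Phys. J. C \textbf{81}, 53 (2021), arXiv:2009.02168.
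\bibitem{Kofinas} G.~Kofinas and E.~N.~Saridakis, Phys. Rev. D \textbf{90}, 084044 (2014).

\end{thebibliography}

\end{document}
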